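# Quantum dots as an optomechanical cavity: sharp error bounds beyond the semiclassical limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laser-driven quantum dots coupled to a phonon mode have been proposed as an analog of cavity optomechanics on the basis of semiclassical equations. We prove the analogy for the full quantum dynamics and determine its accuracy. With $N$ dots holding at most $\bar n$ excitations on average, the phonon state differs from the optomechanical one by at most $(\tfrac12+16\gamma t)\,\bar n^2/N$ in trace norm, where $2\gamma$ is the radiative decay rate. This holds for every coupling strength, temperature and initial phonon state. No choice of laser pulses improves the scaling in the worst case. For a damped phonon mode, the largest error over all times is of order exactly $1/N$, and the upper bound includes the stationary state. Pure dephasing preserves the limit, but adds a reservoir of dark excitations to the cavity.

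## I. Introduction

In cavity optomechanics (OM), the photon number of a driven cavity exerts a force on a mechanical oscillator [1]. In a semiconductor (SC), the exciton number of driven quantum dots (QDs) acts on a phonon mode in the same way. This is the basis of proposals for phonon lasers with one or several emitters [2,3].

Naumann *et al.* [4] developed this parallel into a solid-state analog of optomechanics, comparing bistability, lasing and damping. They showed that the stationary semiclassical equation of $N$ identical QDs tends to that of a cavity as $N\to\infty$ at fixed collective drive. This limit concerns factorized expectation values. It does not cover dynamics, quantum or thermal noise, or pure dephasing, and it has no error bound.

The replacement of weakly excited spins by a boson goes back to Holstein and Primakoff [5]. Forbes *et al.* [6] and Barberena [7] extended it to local dissipation. Reference [7] gives a formal $1/N$ expansion in terms of a boson and a spin-length variable, and the limiting model used below is of this type.

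Rigorous results are available in neighboring regimes:

- Bosonic limits of central-limit type are proved in Refs. [8,9].
- Quantitative mean-field limits of Lindblad equations are proved in Ref. [10], with constants that grow at least exponentially in time.
- For unitary boson sampling with qubits, Ref. [11] finds that the number of qubits should greatly exceed the squared number of excitations.

To our knowledge, no earlier result bounds the error of the nonlinear, driven and damped optomechanical limit.

Here we give matching upper and lower bounds on that error, together with a bound that is uniform in time. The upper bound is a dynamical quantum counterpart of Le Cam's Poisson approximation [12]. Its proof replaces one QD at a time, as in Lindeberg's method [13]. For long times we adapt the Hairer–Mattingly proof of Harris' theorem [14].

Section II introduces both systems and states the bounds. Sections III–V apply them to bistability, lasing and damping. The proofs are in the appendices.

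## II. Comparison

*Hamiltonian —* Both systems consist of a low-frequency (LF) mode $b$ and high-frequency (HF) sites $j=1,\dots,N$. Site $j$ has a lowering operator $a_j$ and an excitation number $n_j$, and $n=\sum_jn_j$. In the frame of the laser ($\hbar=1$),

$$H=\Omega b^\dagger b+\sum_j\big[X_jn_j+i(e_ja_j^\dagger-e_j^*a_j)\big],\qquad X_j=-\Delta_j+g_j(b+b^\dagger).\tag{1}$$

The drives are $e_j(t)=E_jf(t)$, with $E_j\ge0$ and a piecewise continuous envelope $|f|\le1$. The HF sites start unexcited.

*Equations of motion —* Let $\mathcal L[A]\rho=2A\rho A^\dagger-\{A^\dagger A,\rho\}$ and $\mathcal V_j\rho=[e_ja_j^\dagger-e_j^*a_j,\rho]$. The master equation is

$$\dot\rho=\mathcal G\rho=\mathcal G_{\rm LF}\rho+\sum_j\big(-i[X_jn_j,\rho]+\mathcal V_j\rho+\mathcal D_j\rho\big),\tag{2}$$

$$\mathcal G_{\rm LF}=-i\Omega[b^\dagger b,\cdot\,]+\kappa(n_{\rm th}+1)\mathcal L[b]+\kappa n_{\rm th}\mathcal L[b^\dagger].$$

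A *QD* is a two-level system with

$$a=\sigma,\qquad n=\sigma^\dagger\sigma,\qquad \mathcal D=\gamma\mathcal L[\sigma]+\gamma_{\rm PD}\mathcal L[n],\tag{3}$$

where $\gamma>0$. Its coherence decays at the rate $\Gamma=\gamma+\gamma_{\rm PD}$, as in Ref. [4].

A *cell* is a cavity mode $c$ together with a mode $d$ that counts dark excitations:

$$a=c,\qquad n=c^\dagger c+d^\dagger d,\qquad \mathcal D=\gamma\mathcal L[c]+\gamma\mathcal L[d]+\gamma_{\rm PD}\mathcal L[vc].\tag{4}$$

Here $v=\sum_m|m+1\rangle\langle m|$ acts on $d$, so the last term converts a photon into a dark excitation. The state remains diagonal in $d^\dagger d$. For $\gamma_{\rm PD}=0$ the mode $d$ stays empty, and a cell is the standard nonlinear OM cavity.

The SC system consists of $N$ QDs. The OM system is obtained by replacing each QD by a cell. Cells with equal $X_j$ merge exactly into one cell, with their drives added in quadrature (App. A). In particular, **for QDs with equal $\Delta_j$ and $g_j$, the OM system is a single cell with drive $Ef(t)$**. We define

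$$E^2=\sum_jE_j^2,\qquad \bar n=\frac{E^2}{\gamma\Gamma},\qquad N_{\rm eff}=\frac{E^4}{\sum_jE_j^4}\le N.\tag{5}$$

The number $\bar n$ is the stationary occupation of an uncoupled cell on resonance. Equal drives give $N_{\rm eff}=N$. We compare the reduced LF states through

$$\delta\rho(t)=\rho_{\rm LF}^{\rm SC}(t)-\rho_{\rm LF}^{\rm OM}(t).$$

*Error bounds —* The first bound does not require a harmonic LF system. By an *experiment* we mean any LF system, initial LF state, Lindblad generator $\mathcal G_{\rm LF}(t)$ and Hermitian LF operators $X_j(t)$ for which Eq. (2) defines a completely positive, trace-preserving evolution. The evolution may be interrupted by operations on the LF system and by impulsive couplings $\exp(-i\sum_jX_jn_j)$. Ancillas and measurement records count as part of the LF state.

**Theorem 1.** *In every experiment,*

$$\|\delta\rho(t)\|_1\le\Big(\frac12+16\gamma t\Big)\frac{\bar n^2}{N_{\rm eff}}.\tag{6}$$

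The proof is in App. B. The bound is independent of $g_j,\Delta_j,\Omega,\kappa$ and $n_{\rm th}$. For example, $\bar n=1$, $\gamma t=10$ and $N_{\rm eff}=10^4$ give an error below $0.017$ at any coupling strength.

One might try to compensate for the saturation of the QDs by shaping a separate pulse for each of them. This can gain at most a constant factor.

**Theorem 2.** *There are a numerical constant $c_0>0$ and a periodic envelope $f$ with the following property. Take a standard cavity with drive $Ef(t)$ and $\bar n=E^2/\gamma^2\ge1$, and let $\gamma t\ge\ln3$. Take any $N$ QDs with the same $\gamma$ and with arbitrary prescribed drives, detunings and dephasing rates. Then some experiment of duration at most $t$, coupled to both systems in the same way through $n$, gives*

$$\|\delta\rho\|_1\ge c_0\min\{1,\ \gamma t\,\bar n^2/N\}.\tag{7}$$

The proof is in App. C. Consequently, **of order $\gamma t\,\bar n^2/\epsilon$ QDs are necessary and sufficient** to replace a cavity with small error $\epsilon$ in all experiments.

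For the damped oscillator of Eqs. (1) and (2), the error does not accumulate. For a positive operator $A$ we write $\|Y\|_A=\|A^{1/2}YA^{1/2}\|_1$, and we set $w=1+b^\dagger b$. The norm $\|\delta\rho\|_w$ bounds both $\|\delta\rho\|_1$ and the error in the mean phonon number.

**Theorem 3.** *Let $\kappa>0$ and $|g_j|\le\bar g$.*

*(a) There is a constant $C$, depending only on $\gamma,\kappa,n_{\rm th},E$ and $\bar g$, such that*

$$\sup_{t\ge0}\|\delta\rho(t)\|_w\le\frac{C\,\langle w\rangle_{t=0}}{N_{\rm eff}}.\tag{8}$$

*For $f=1$, each system has a unique stationary state, and the stationary LF states differ by at most $C/N_{\rm eff}$ in this norm.*

*(b) Let $f=1$, $E>0$, $\Delta_j=\Delta$ and $g_j=g\ne0$. For every initial phonon state there is a constant $c_1>0$ such that*

$$\sup_{t\ge0}\|\delta\rho(t)\|_1\ge c_1/N_{\rm eff}.\tag{9}$$

*It does not depend on $N$ or on how $E^2$ is divided among the QDs.*

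The two parts are proved in Apps. D and E. Neither assumes weak coupling or a stable semiclassical fixed point.

## III. Bistability

To connect with Ref. [4], we factorize the equations of one cell. With $B=\langle b\rangle$, $P=\langle c\rangle$ and $M=\langle d^\dagger d\rangle$,

$$\begin{aligned}\dot B&=-(i\Omega+\kappa)B-ig(|P|^2+M),\\ \dot P&=[i\Delta-\Gamma-ig(B+B^*)]P+E,\\ \dot M&=2\gamma_{\rm PD}|P|^2-2\gamma M.\end{aligned}\tag{10}$$

In a stationary state the total occupation is $U=|P|^2+M=\Gamma|P|^2/\gamma$. It satisfies

$$(\tilde\Delta^2+\Gamma^2)\,U=\frac{\Gamma}{\gamma}E^2,\qquad \tilde\Delta=\Delta+\frac{2g^2\Omega}{\Omega^2+\kappa^2}U.\tag{11}$$

This is the OM cubic for linewidth $\Gamma$ and drive $E\sqrt{\Gamma/\gamma}$. The limiting bistability therefore survives pure dephasing, with these renormalized parameters.

In the quantum theory the stationary state is unique, so the relevant quantity is the phonon distribution. By Theorem 3, the SC and OM distributions differ by at most $C/N_{\rm eff}$ in total variation, also in the bistable regime. This includes the weights of separate peaks, which Eq. (11) does not determine.

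## IV. Lasing

A single QD must decay before it can start another lasing cycle, whereas a cavity has no such restriction [4]. Theorem 3 shows that, at fixed collective drive, this changes the stationary phonon number by at most $C/N_{\rm eff}$. The statement holds below, at and above threshold, and includes all multiphonon processes.

Nonclassical features carry over as well. The Wigner function is $2/\pi$ times the expectation value of a displaced parity operator. The SC and OM Wigner functions therefore differ everywhere by at most $2C/(\pi N_{\rm eff})$ in the stationary state. Negative values have been predicted for OM limit cycles [15]. Wherever they occur, they also occur for a sufficiently large finite number of QDs without dephasing.

## V. Enhancement of damping

Theorem 3 includes thermal and backaction noise. The QDs therefore cool to the same phonon number as the corresponding cell, up to $C/N_{\rm eff}$.

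The role of dephasing can be seen by linearizing Eq. (10). A displacement $\delta(B+B^*)\propto e^{-i\omega t}$ changes the occupation by $\delta U=\chi(\omega)\,\delta(B+B^*)$, where

$$\chi(\omega)=\frac{2g|P|^2\tilde\Delta}{(\Gamma-i\omega)^2+\tilde\Delta^2}\Big(1+\frac{2\gamma_{\rm PD}}{2\gamma-i\omega}\Big).\tag{12}$$

The second term is a delayed force of the kind known from photothermal optomechanics [16]. For weak coupling, $\kappa_{\rm eff}=\kappa-g\,{\rm Im}\chi(\Omega)$, which gives

$$\kappa_{\rm eff}=\kappa-\frac{4g^2|P|^2\Omega\tilde\Delta}{[\Gamma^2+(\Omega+\tilde\Delta)^2][\Gamma^2+(\Omega-\tilde\Delta)^2]}\cdot\frac{\gamma(4\Gamma^2+\Omega^2)+\gamma_{\rm PD}(\Gamma^2+\tilde\Delta^2)}{4\gamma^2+\Omega^2}.\tag{13}$$

Without dephasing the last factor equals $\gamma$, and the usual OM formula is recovered.

Reference [4] found damping enhancements of up to 1400 for a cavity and about six for QDs. The linearized cavity equations have four eigenvalues with sum $-2(\kappa+\gamma)$. Their slowest decay rate is thus at most $(\kappa+\gamma)/2$, the familiar strong-coupling value [1]. With the acoustic-phonon rates of Ref. [4], $\gamma=10\kappa$, a cavity is limited to a factor of 5.5. The contrast between the two enhancements is therefore not by itself a signature of the different statistics.

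## VI. Conclusion

Driven QDs reproduce the action of a nonlinear optomechanical cavity at the level of quantum states. The worst-case error is of order $\min\{1,\gamma t\bar n^2/N\}$. For a damped phonon mode at fixed collective drive, the largest error over all times is of order $1/N$. The upper bounds allow inhomogeneous QDs and pure dephasing.

The constant in Theorem 1 is explicit. The one in Theorem 3(a) grows at least exponentially with the drive in our proof and is not a practical estimate. Theorem 3(b) concerns the supremum over time, not the stationary state alone. All results assume independent Markovian reservoirs for the QDs and compare only the mechanical states.

## Appendix A: Merging of cells

Consider cells with a common $X$. Sum the diagonal blocks of the state over all dark occupations $(m_1,m_2,\dots)$ with total $m$, and call the result $\rho^m$.

The Hamiltonian depends on the dark occupations only through $m$. Dark decay contributes $2\gamma[(m+1)\rho^{m+1}-m\rho^m]$ to $\dot\rho^m$. The other dissipators contribute

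$$\sum_j\big[2c_j(\gamma\rho^m+\gamma_{\rm PD}\rho^{m-1})c_j^\dagger-\Gamma\{c_j^\dagger c_j,\rho^m\}\big].$$

This expression and $\sum_jc_j^\dagger c_j$ are invariant under orthogonal transformations of the $c_j$. Choose $c=\sum_jE_jc_j/(\sum_jE_j^2)^{1/2}$ as one of the new modes. The others are undriven and stay in the vacuum, which leaves the equation of one cell.

## Appendix B: Replacement of one quantum dot

A *hybrid* is a system in which each site is either a QD or a cell. We compare two hybrids that differ only at site $j$. The LF system and all other sites form the *rest*, with generator $\mathcal G_r$. We write $e=e_j$, $X=X_j$ and

$$\eta=E_j/\Gamma,\qquad \mu=\gamma_{\rm PD}\eta^2/\gamma,\qquad s=\eta^2+\mu=E_j^2/(\gamma\Gamma).$$

*Occupation of the cell —* Let $k=c^\dagger c$ and $m=d^\dagger d$. Both commute with the coupling to the rest. Bounding the drive terms by the Cauchy–Schwarz inequality gives

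$$\begin{aligned}
\partial_t\langle k\rangle&\le\Gamma(\eta^2-\langle k\rangle),\\
\partial_t\langle m\rangle&=2\gamma_{\rm PD}\langle k\rangle-2\gamma\langle m\rangle,\\
\partial_t\langle k(k-1)\rangle&\le2\Gamma\big(\eta^2\langle k\rangle-\langle k(k-1)\rangle\big),\\
\partial_t\langle km\rangle&\le\Gamma\eta^2\langle m\rangle+2\gamma_{\rm PD}\langle k(k-1)\rangle-(\Gamma+2\gamma)\langle km\rangle,\\
\partial_t\langle m(m-1)\rangle&=4\gamma_{\rm PD}\langle km\rangle-4\gamma\langle m(m-1)\rangle.
\end{aligned}$$

All five moments start at zero. In the order listed, they are therefore bounded by $\eta^2,\mu,\eta^4,\eta^2\mu,\mu^2$. In particular,

$$\langle n_j\rangle\le s,\qquad\langle n_j(n_j-1)\rangle\le s^2,\qquad \Pr(n_j\ge2)\le s^2/2.\tag{B1}$$

*Approximate QD solution —* Let $\rho$ be the state of the hybrid containing the cell. Its blocks $\rho^m_{kl}=\langle k,m|\rho|l,m\rangle$ are operators on the rest. By positivity,

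$$\|\rho^m_{kl}\|_1^2\le{\rm Tr}\rho^m_{kk}\;{\rm Tr}\rho^m_{ll}.\tag{B2}$$

They obey

$$\begin{aligned}\dot\rho^m_{kl}={}&[\mathcal G_r-\Gamma(k+l)-2\gamma m]\rho^m_{kl}-i(k+m)X\rho^m_{kl}+i(l+m)\rho^m_{kl}X\\
&+2\sqrt{(k+1)(l+1)}\,\big(\gamma\rho^m_{k+1,l+1}+\gamma_{\rm PD}\rho^{m-1}_{k+1,l+1}\big)+2\gamma(m+1)\rho^{m+1}_{kl}\\
&+e\big(\sqrt k\,\rho^m_{k-1,l}-\sqrt{l+1}\,\rho^m_{k,l+1}\big)+e^*\big(\sqrt l\,\rho^m_{k,l-1}-\sqrt{k+1}\,\rho^m_{k+1,l}\big).\end{aligned}$$

Define an operator $\tau$ on a QD and the rest by

$$\tau_{00}=\rho^0_{00},\qquad\tau_{10}=\tau_{01}^\dagger=\rho^0_{10},\qquad\tau_{11}=\rho^0_{11}+\rho^1_{00}.$$

Then

$$\begin{aligned}
\dot\tau_{00}&=\mathcal G_r\tau_{00}+2\gamma\tau_{11}-e^*\tau_{10}-e\tau_{01},\\
\dot\tau_{10}&=(\mathcal G_r-\Gamma)\tau_{10}-iX\tau_{10}+e(\tau_{00}-\tau_{11})+R_{10},\\
\dot\tau_{11}&=(\mathcal G_r-2\gamma)\tau_{11}-i[X,\tau_{11}]+e^*\tau_{10}+e\tau_{01}+R_{11}.
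\end{aligned}$$

These are the exact QD equations apart from the residuals

$$\begin{aligned}R_{10}&=2\gamma Z-\sqrt2\,e^*\rho^0_{20}+e\rho^1_{00},\\
R_{11}&=4\gamma(\rho^0_{22}+\rho^1_{11}+\rho^2_{00})-e^*Z-eZ^\dagger,\end{aligned}\qquad Z=\sqrt2\,\rho^0_{21}+\rho^1_{10}.\tag{B3}$$

Neither $X$ nor $\mathcal G_r$ appears in the residuals. The moment bounds and Eq. (B2) give $\|Z\|_1\le\eta^3+\eta\mu=\eta s$. Using $E_j\eta=\gamma s$ and $\gamma\eta\le E_j$, we obtain

$$\|R_{11}\|_1\le4\gamma s^2,\qquad\|R_{10}\|_1\le2\gamma\eta s+E_js\le3E_js.\tag{B4}$$

*Propagation of the residuals —* Let $\Phi_{t,u}$ and $\rho'(t)$ be the propagator and state of the hybrid containing the QD. Put $R_d=|1\rangle\langle1|\otimes R_{11}$ and $R_c=|1\rangle\langle0|\otimes R_{10}$. Since $\tau(0)=\rho'(0)$,

$$\tau(t)-\rho'(t)=\int_0^t\Phi_{t,u}\big(R_d+R_c+R_c^\dagger\big)(u)\,du.\tag{B5}$$

Quantum channels contract the trace norm, so $R_d$ contributes at most $4\gamma s^2t$.

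The residual $R_c$ is only of order $s^{3/2}$, but it needs one more action of the drive to affect the rest. Let $\Phi^0$ be the propagator with $e_j=0$. Then

$$\Phi_{t,u}R_c=\Phi^0_{t,u}R_c+\int_u^t\Phi_{t,u'}\,\mathcal V_j(u')\,\Phi^0_{u',u}R_c\,du'.\tag{B6}$$

The map $\Phi^0_{u',u}$ preserves the block $|1\rangle\langle0|$. On this block it equals $e^{-\Gamma(u'-u)}$ times the channel in which QD $j$ is neither driven nor damped. The first term of Eq. (B6) therefore has zero partial trace over the QD.

Since $\mathcal V_j|1\rangle\langle0|=e^*(|1\rangle\langle1|-|0\rangle\langle0|)$, the second term has norm at most $(2E_j/\Gamma)\|R_{10}\|_1\le6\gamma s^2$. The adjoint $R_c^\dagger$ gives the same amount.

Finally, ${\rm Tr}_j\rho-{\rm Tr}_j\tau$ is positive and has trace $\Pr(n_j\ge2)$. Altogether,

$$\|{\rm Tr}_j\rho(t)-{\rm Tr}_j\rho'(t)\|_1\le\Big(\frac12+16\gamma t\Big)\frac{E_j^4}{\gamma^2\Gamma^2}.\tag{B7}$$

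Operations on the LF system and impulsive couplings commute with the map $\rho\mapsto\tau$. They create no residual and can be included in the propagators. Replacing the QDs one after another and summing Eq. (B7) proves Theorem 1. ∎

## Appendix C: Necessary number of quantum dots

Let $f$ have period $t_0=\gamma^{-1}\ln3$. It equals $+1$ during the first $\gamma^{-1}\ln2$ of each period and $-1$ afterwards. The cavity is resonant. The LF system consists of pointers, which are uncoupled except for impulsive couplings that measure $n$ projectively.

The cavity stays in a coherent state. Its amplitude rises as $\sqrt{\bar n}(1-e^{-\gamma u})$ to $\sqrt{\bar n}/2$, and at $t_0$ it equals $\sqrt{\bar n}(\frac12\cdot\frac23-\frac13)=0$. Readouts at the ends of the periods thus give zero with certainty. In the window $I$ defined by $\ln\frac43\le\gamma u\le\ln2$, the photon number is Poissonian with mean at least $\bar n/16$.

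After a readout of zero, the QDs start the next period in their ground state and evolve independently. Let $U_j$ and $P_j$ be their populations and coherences in such a period. For any drive and detuning, the Bloch equations give for the determinant $D_j=U_j(1-U_j)-|P_j|^2$

$$\dot D_j=-2\gamma D_j+2\gamma U_j^2+2\gamma_{{\rm PD},j}|P_j|^2.$$

Since $U_j\ge D_j$, the Cauchy–Schwarz inequality yields

$$\sum_jU_j(t_0)\ge\frac{2\gamma}{N}\int_0^{t_0}e^{-2\gamma(t_0-u)}\Big(\sum_jU_j(u)\Big)^2du.\tag{C1}$$

Set $\varepsilon=1/(32\cdot136)$ and $\ell=\lfloor t/t_0\rfloor\ge t/(2t_0)$. There are two cases.

1. In each of the first $\ell$ periods, $\sum_jU_j\ge\varepsilon\bar n$ throughout $I$. Equation (C1) then gives $\sum_jU_j(t_0)\ge\frac{20}{81}\varepsilon^2\bar n^2/N$. The probability that all $\ell$ readouts vanish is at most $\exp(-\frac{20}{81}\varepsilon^2\ell\bar n^2/N)$. For the cavity it is one.

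2. In some period, $\sum_jU_j(u)<\varepsilon\bar n$ at some $u\in I$. Stop the experiment there with a readout. Consider the event that all earlier readouts vanish and the last is at least $\bar n/32$. By Markov's inequality, its probability for the QDs is at most $32\varepsilon=1/136$. A Poisson variable of mean $x\ge1/16$ exceeds $x/2$ with probability at least $x/[4(1+x)]\ge1/68$, by the Paley–Zygmund inequality. The two probabilities thus differ by at least $1/136$.

A difference of probabilities is a lower bound on $\|\delta\rho\|_1$. Either case gives Eq. (7). ∎

## Appendix D: Long times

Put $\nu_j=E_j^2/\gamma^2$, $\nu=\sum_j\nu_j$ and $w_0=\langle w\rangle_{t=0}$. All constants below depend only on $\gamma,\kappa,n_{\rm th},E,\bar g$. They are the same for all hybrids, also when some drives are switched off. We write $\Phi_T$ for the propagator over any interval of length $T$, and a star denotes the Heisenberg picture.

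We use one elementary fact repeatedly. For a completely positive map $\Phi$ and positive operators $A_1,A_2$,

$$\Phi^*(A_1)\le A_2\quad\Longrightarrow\quad\|\Phi Y\|_{A_1}\le\|Y\|_{A_2}.\tag{D1}$$

It holds because $Y\mapsto A_1^{1/2}\Phi(A_2^{-1/2}YA_2^{-1/2})A_1^{1/2}$ is completely positive and does not increase the trace.

*Comparison with a birth–death process —* Let $F$ be a function of the $n_i$ and $b^\dagger b$, with $F'=F(n_j+1)-F(n_j)\ge0$. The drive and dissipator of site $j$ contribute to $\mathcal G^*F$ the operator

$$e_ja_j^\dagger F'+e_j^*F'a_j-2\gamma a_j^\dagger F'a_j-2\gamma d_j^\dagger F'd_j.$$

The last term is absent for a QD. The terms in $\gamma_{\rm PD}$ drop out because they conserve $n_j$. Since $(\gamma a_j-e_j)^\dagger F'(\gamma a_j-e_j)\ge0$, the contribution is at most

$$\gamma\nu_j[F(n_j+1)-F]+\gamma n_j[F(n_j-1)-F].\tag{D2}$$

For nonincreasing $F$, the same expression is a lower bound.

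*Energy estimates —* Define

$$W=w+\alpha n^2,\qquad\alpha=1+2\bar g^2/(\kappa\gamma).$$

With $G=\sum_jg_jn_j$, we have

$$\mathcal G^*w=-2\kappa(b^\dagger b-n_{\rm th})+iG(b-b^\dagger)\le-\kappa b^\dagger b+2\kappa n_{\rm th}+\bar g^2n^2/\kappa.$$

Equation (D2) gives $\mathcal G^*n^2\le\gamma[-n^2+\nu+(\nu+\frac12)^2]$. Hence, for $\lambda=\min(\kappa,\gamma/2)$ and some $K\ge1$,

$$\mathcal G^*W\le-\lambda W+\lambda K,\qquad\Phi_T^*W\le e^{-\lambda T}W+K.\tag{D3}$$

The same calculation bounds $\mathcal G^*W^r$ by a multiple of $W^r$ for each integer $r$. Such estimates are the standard criterion for trace preservation [17], and they keep all moments finite. This justifies the calculations for states of finite Fock support, and the bounds extend to other states by approximation.

Next apply Eq. (D2) to $F=Wh(n_j)$, with $h\ge0$ nondecreasing. Since $W(n+1)\le(2+2\alpha)W$,

$$\mathcal G^*(Wh)\le(-\lambda W+\lambda K)h+(2+2\alpha)\gamma\nu_j\,W\,[h(n_j+1)-h(n_j)].$$

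For a cell, take $h=1$, $n_j$ and $n_j(n_j-1)$ in turn, and use Eq. (B1) with $s\le\nu_j$. At all times,

$$\langle W\rangle\le Cw_0,\qquad\langle Wn_j\rangle\le Cw_0\nu_j,\qquad\langle Wn_j(n_j-1)\rangle\le Cw_0\nu_j^2.\tag{D4}$$

*Overlap of two states —* We claim that for each $L$ there are $T_1$ and $\delta>0$ such that

$$\|\Phi_T(\rho_1-\rho_2)\|_1\le2(1-\delta)\tag{D5}$$

for $T\ge T_1$ and all states with ${\rm Tr}\,W^{1/2}\rho_i\le L$.

Let $\Pi$ project onto $n=0$. Put $O_T=e^{-\nu z}z^n$ with $z=1-e^{-\gamma T}$. Then $O_0=\Pi$, and Eq. (D2) gives $\mathcal G^*O_T\ge\partial_TO_T$. Hence $\Phi_T^*\Pi\ge O_T$.

Evolve both states for the time $\gamma^{-1}\ln2$ and keep their names. Since $n\le W^{1/2}$, Jensen's inequality gives

$${\rm Tr}\,\Pi\rho_i\ge p:=e^{-\nu}2^{-L}.$$

Moreover ${\rm Tr}\,W^{1/2}\rho_i\le L':=L\sqrt{1+K}$, by Eq. (D3) and $\Phi^*(W^{1/2})\le(\Phi^*W)^{1/2}$.

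We now displace the jump operators, as in the theory of homodyne detection [18]:

$$2\gamma a\rho a^\dagger-e^*a\rho-e\rho a^\dagger=2\gamma\Big(a-\frac e{2\gamma}\Big)\rho\Big(a-\frac e{2\gamma}\Big)^\dagger-\frac{|e|^2}{2\gamma}\rho.$$

Remove these terms and the terms $2\gamma d_j\rho d_j^\dagger$ from $\mathcal G$. What remains is

$$\mathcal G'\rho=\mathcal G_0\rho-\gamma\{n,\rho\}+S\rho+\rho S^\dagger,\qquad S=\sum_je_ja_j^\dagger.$$

Here $\mathcal G_0$ collects $\mathcal G_{\rm LF}$, the couplings $X_jn_j$ and the dephasing dissipators, all of which conserve $n$. The propagator $\Psi_T$ of $\mathcal G'$ is completely positive and has three properties.

1. The map $\Phi_T-e^{-\gamma\nu T/2}\Psi_T$ is completely positive, by the Dyson series in the removed jumps.
2. We have $\Pi(\Psi_TY)\Pi=e^{T\mathcal G_{\rm LF}}(\Pi Y\Pi)$, because $\Pi S=0$.
3. We have $\Psi_T^*(1)\le e^\nu e^{-\gamma Tn}$.

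To see the third property, note that

$$\mathcal G'^*z^n=z^{n/2}\big[-2\gamma n+\sqrt z(S+S^\dagger)\big]z^{n/2}\le\gamma(\nu z-n)z^n.$$

Thus $\tilde O_T=e^{\nu(1-z)}z^n$ with $z=e^{-\gamma T}$ satisfies $\tilde O_0=1$ and $\mathcal G'^*\tilde O_T\le\partial_T\tilde O_T$.

Property 3 and Eq. (D1) imply $\|\Psi_TY\|_1\le e^\nu\|Y\|_1$ and

$$\|\Psi_TY\|_1\le e^\nu\big(\|\Pi Y\Pi\|_1+2e^{-\gamma T/2}\|Y\|_1\big).$$

Set $\tilde\rho_i=p\rho_i/{\rm Tr}\,\Pi\rho_i\le\rho_i$ and $Y=\tilde\rho_1-\tilde\rho_2$. Using two consecutive intervals and property 2,

$$\|\Psi_{2T}Y\|_1\le e^\nu\|e^{T\mathcal G_{\rm LF}}(\Pi Y\Pi)\|_1+4e^{2\nu}e^{-\gamma T/2}.$$

The operator $\Pi Y\Pi/p$ is a difference of two phonon states with $\langle w^{1/2}\rangle\le L'/p$. Such states form a compact set. The contractions $e^{T\mathcal G_{\rm LF}}$ take every state to the thermal state, so the convergence is uniform on this set. It is also uniform in $\Omega$, which only adds a rotation. We can therefore fix $T$ such that $\|\Psi_{2T}Y\|_1\le p$.

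Let $\theta=e^{-\gamma\nu T}$. By properties 1 and 2, the operators $\Phi_{2T}\rho_i-\theta\Psi_{2T}\tilde\rho_i$ are positive and have trace at most $1-\theta p$. Hence

$$\|\Phi_{2T}(\rho_1-\rho_2)\|_1\le2(1-\theta p)+\theta p.$$

The distance cannot grow afterwards, which proves Eq. (D5).

*Relaxation uniform in $N$ —* Let $q=e^{-\lambda T}$, and let $Q$ project onto $W\le K/q$. By Eqs. (D1) and (D3), $\|\Phi_TY\|_W\le\|Y\|_{qW+K}$. Splitting $Y=QYQ+(1-Q)Y+QY(1-Q)$ gives

$$\|\Phi_TY\|_W\le2K\|Y\|_1+2\sqrt{2q(q+K)}\,\|Y\|_W.\tag{D6}$$

Fix $T$ so large that the last coefficient is at most $1/4$ and Eq. (D5) holds with $L=16K$. Following Ref. [14], consider the norm $\|Y\|_1+\beta\|Y\|_W$ with $\beta=\delta/(4K)$. Let $Y$ be Hermitian and traceless.

If $\|Y\|_W\ge8K\|Y\|_1$, Eq. (D6) at least halves $\|Y\|_W$, while $\|Y\|_1$ does not grow. The combined norm decreases by a fixed fraction.

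Otherwise, write $Y=\frac12\|Y\|_1(\rho_1-\rho_2)$ with orthogonal states $\rho_i$. Since ${\rm Tr}\,W^{1/2}|Y|\le\|W^{1/2}Y\|_1\le\|Y\|_W$, both states satisfy ${\rm Tr}\,W^{1/2}\rho_i\le16K$. Equations (D5) and (D6) bound the new combined norm by $(1-\delta/2)\|Y\|_1+\beta\|Y\|_W/4$.

In both cases $\Phi_T$ is a strict contraction. We iterate, use Eq. (D3) at intermediate times, and split a general $Y$ into Hermitian and anti-Hermitian parts. This gives a rate $\zeta>0$ such that

$$\|\Phi_{t,u}Y\|_W\le Ce^{-\zeta(t-u)}\|Y\|_W\qquad\text{if }{\rm Tr}\,Y=0.\tag{D7}$$

*Replacement at all times —* We return to App. B. Let $W_r$ be $W$ evaluated at $n_j=0$. Then $W_r\le W$, and $W\le(2+2\alpha)W_r$ when site $j$ is a QD. Applying Eq. (B2) to $W_r^{1/2}\rho W_r^{1/2}$ and using Eqs. (B3) and (D4), we find

$$\|R_d\|_W\le Cw_0\nu_j^2,\qquad\|R_c\|_W\le Cw_0\nu_j^{3/2}.$$

There are four contributions to the error of the LF state.

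1. The operator $R_d(u)-[{\rm Tr}R_d(u)]\rho'(u)$ is traceless. Its $W$-norm is at most $Cw_0\nu_j^2$, using also Eqs. (B4) and (D3). By Eq. (D7), its contribution to Eq. (B5) is at most $Cw_0\nu_j^2$.
2. The subtracted part contributes $\rho'(t)\int_0^t{\rm Tr}R_d\,du=[{\rm Tr}\,\tau(t)-1]\rho'(t)$. By Eqs. (B1) and (D3), its norm is at most $Cw_0\nu_j^2$.
3. In the integral of Eq. (B6), both propagators act on traceless operators. The integrand is bounded by $CE_je^{-\zeta(t-u)}\|R_c\|_W$. Integration over $u'$ and $u$ gives $Cw_0\nu_j^2$, and likewise for $R_c^\dagger$.
4. The discarded blocks with $n_j\ge2$ contribute at most $\frac12\langle Wn_j(n_j-1)\rangle\le Cw_0\nu_j^2$.

Summing over $j$ and using $\sum_j\nu_j^2=\nu^2/N_{\rm eff}$ proves Eq. (8).

For $f=1$, Eqs. (D3) and (D7) show that all states with finite $\langle W\rangle$ converge in $W$-norm to one stationary state. These states are dense, so the stationary state is unique. Starting from the phonon vacuum and letting $t\to\infty$ completes the proof of Theorem 3(a). ∎

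## Appendix E: Sharpness at fixed parameters

Expand the state in a Dyson series in the drives. The undriven evolution is a contraction and never raises $n_j$. The $r$th insertion of $[a_j^\dagger-a_j,\cdot\,]$ at site $j$ therefore has norm at most $4\sqrt r$. Summing over time orderings, the coefficient of $\prod_jE_j^{r_j}$ has trace norm at most

$$\prod_j\frac{(4t)^{r_j}}{\sqrt{r_j!}}.\tag{E1}$$

In particular, the series converges for all drives.

Conjugation with $(-1)^{n_j}$ shows that only even $r_j$ contribute to the LF state. By Eq. (B7), replacing site $j$ leaves all coefficients with $r_j<4$ unchanged. Thus $\delta\rho$ contains only terms with some $r_j\ge4$.

The terms of total degree four sum to $\Xi(t)\sum_jE_j^4$. Here $\Xi(t)$ is the fourth-order coefficient of $\delta\rho$ for a single site, so it is independent of $N$. Put $y_j=16E_j^2t^2$ and $y=\sum_jy_j$. Equation (E1) and $\sqrt{(2r)!}\ge r!$ bound all remaining terms by $(e^y-1)\sum_jy_j^2$. Hence

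$$\|\delta\rho(t)\|_1\ge\Big[\|\Xi(t)\|_1-256\,t^4\big(e^{16E^2t^2}-1\big)\Big]\sum_jE_j^4.\tag{E2}$$

The subtracted term is $O(t^6)$. It remains to show that $\|\Xi(t)\|_1$ is at least of order $t^5$.

Let $x=b+b^\dagger$ and $O=e^{\xi(b-b^\dagger)}$. Choose a real $\xi\ne0$ so small that $\langle O\rangle_{t=0}\ne0$. Then $O$ is unitary and $[x,O]=-2\xi O$. The operator $O_u=e^{u\mathcal G_{\rm LF}^*}O$ is a multiple of a displacement operator, so $[x,O_u]$ is bounded and strongly continuous in $u$. For a single site,

$${\rm Tr}\,O\rho(t)={\rm Tr}\,O_t\rho(0)+ig\int_0^t{\rm Tr}\big([x,O_{t-u}]\,n\rho(u)\big)du.$$

As $u\to0$, the fourth-order coefficient of $\rho(u)$ equals that produced by the drive alone, up to $o(u^4)$. The drive alone gives the occupation $\sin^2(E_ju)=E_j^2u^2-E_j^4u^4/3+\dots$ for a QD and $E_j^2u^2$ for a cell. Therefore

$${\rm Tr}\,O\,\Xi(t)=\frac{2ig\xi}{15}\langle O\rangle_{t=0}\,t^5+o(t^5).$$

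The bracket in Eq. (E2) is thus positive at some small time that does not depend on $N$ or on the individual $E_j$. This proves Theorem 3(b). ∎
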